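\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp pinching for mean curvature flow in $\CP^m$]{Sharp Pinching for Mean Curvature Flow in Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed submanifold of $\CP^m$ of dimension $n\ge8$ and codimension $2\le q<n$ with $|h|^2\le\frac1{n-1}|H|^2+2$ flows by mean curvature to a round point or to a totally geodesic $\CP^{n/2}$. The constant $2$ and the condition $q<n$ are both optimal. For every codimension $q\ge2$ we obtain a nonlinear pinching condition that is optimal at $H=0$ and as $|H|\to\infty$, and we also enlarge the known pinching region for hypersurfaces. These results improve the three cases of a convergence theorem of Lei and Xu.
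\end{abstract}

\maketitle

\section{Introduction}

Let $\CP^m$ carry the Fubini--Study metric of holomorphic sectional curvature $4$. Let $F_0:M^n\to\CP^m$ be an immersion of a closed connected manifold, of codimension $q=2m-n$. We study the maximal solution $F:M\times[0,T)\to\CP^m$ of
\begin{equation}
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\end{equation}
where $H$ is the trace of the second fundamental form $h$ of $F_t=F(\cdot,t)$.

Huisken proved convergence theorems for convex hypersurfaces of Euclidean space \cite{H1} and for pinched hypersurfaces of spheres \cite{H2}. In higher codimension and for $n\ge4$, the corresponding hypotheses are $|h|^2\le\frac1{n-1}|H|^2$ in Euclidean space (Andrews and Baker \cite{AB}) and $|h|^2\le\frac1{n-1}|H|^2+2$ in the unit sphere (Baker \cite{Ba}). Pipoli and Sinestrari \cite{PS} treated $\CP^m$, with additive constant $2$ for hypersurfaces and $\frac{n-3-4q}{n}$ for $2\le q<\frac{n-3}4$. Extensions to other rank one symmetric spaces are in \cite{Ko,LiXZ}. Vogiatzi \cite{Vo} studied singularities in $\CP^m$ under a weaker quadratic condition, again for $q<\frac{n-3}4$. The strongest convergence theorem in $\CP^m$ known to us is the following.

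\begin{thmA}[Lei--Xu \cite{LX}]\label{A}
Assume that $F_0$ satisfies
\[
|h|^2<\begin{cases}\varphi(|H|^2),& q=1,\ n\ge3,\\
\frac1{n-1}|H|^2+2-\frac3n,&2\le q<n-4,\\
\psi(|H|^2),&q\ge n-4\ge2.\end{cases}
\]
Then the flow converges to a round point in finite time or to a totally geodesic submanifold in infinite time. Here
\begin{align*}
\varphi(x)&=2+a_n+\bigl(b_n+\tfrac1{n-1}\bigr)x-\sqrt{b_n^2x^2+2a_nb_nx},\\
\psi(x)&=\frac{9(n-1)+n(n-3)x-3\sqrt{x^2+\frac2n(n-1)(n^2-3)x+9(n-1)^2}}{n^3-4n^2+3},
\end{align*}
with $b_n=\min\{\frac{n-3}{4n-4},\frac{2n-5}{n^2+n-2}\}$ and $a_n=2\sqrt{(n-1)(n-3)b_n}$.
\end{thmA}

Since $n+q$ is even, the second case means $n\ge8$ and $q\le n-6$. Our main theorem replaces its constant and its range of codimensions by the optimal ones.

\begin{theorem}\label{T1}
Let $2\le q<n$, and assume that $n\ge8$ or $(n,q)\in\{(6,2),(7,3)\}$. If $F_0$ satisfies
\[
|h|^2\le\frac1{n-1}|H|^2+2,
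\]
then either $T<\infty$ and $F_t$ converges to a round point, or $T=\infty$ and $F_t$ converges smoothly to a totally geodesic $\CP^{n/2}$. In particular, $M$ is diffeomorphic to $S^n$ or $\CP^{n/2}$.
\end{theorem}

\begin{remark}
Let $n\ge8$, $q\ge2$ and $c>0$. By Theorem \ref{T1} and Section 6, the condition $|h|^2\le\frac1{n-1}|H|^2+c$ forces convergence to a round point or to a totally geodesic submanifold \emph{if and only if} $c\le2$ and $q<n$.
\end{remark}

For unrestricted codimension we use the function
\[
\psi_*(x)=\min\left\{\frac xn+\frac{9x}{8n(n-1)}\Bigl(\frac{x}{x+n^2}\Bigr)^{3/n},\ \frac x{n-1}+\frac{2x}{x+4n(n-1)}\right\}.
\]

\begin{theorem}\label{T2}
Let $n\ge5$ and $q\ge2$. If $F_0$ satisfies $|h|^2\le\psi_*(|H|^2)$, then either $F_0$ is totally geodesic, or $F_t$ converges to a round point in finite time.
\end{theorem}

\begin{remark}
For $n\ge6$ and $x>0$ we have $\psi_*(x)>\psi(x)$. As $x\to\infty$, the difference $\psi_*(x)-\frac x{n-1}$ tends to $2$, whereas $\psi(x)-\frac x{n-1}$ tends to $-\frac3n$. Section 6 shows that the limit $2$ is optimal and that $\psi_*(0)=0$ is necessary when $q\ge n$. It also explains the slope $\psi_*'(0)=\frac1n$: for $q\ge n+2$, even the cone $|h|^2<\frac1{n-1}|H|^2$ is not preserved.
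\end{remark}

For hypersurfaces of dimension $n\ge9$, put
\[
\chi(s)=2+\frac{s^2}{n-1}+\frac{8(n-1)(n-3)}{\bigl(s+\sqrt{s^2+8(n-1)}\bigr)^2}.
\]
There is a unique $s_0>0$ with $\chi''(s_0)=\frac6{n+2}$. Let $\varphi_*$ equal $\chi$ on $[s_0,\infty)$, and equal the quadratic Taylor polynomial of $\chi$ at $s_0$ on $[0,s_0]$.

\begin{theorem}\label{T3}
Let $q=1$ and $n\ge9$. If $F_0$ satisfies $|h|^2<\varphi_*(|H|)$, then $F_t$ converges to a round point in finite time.
\end{theorem}

\begin{remark}
We have $\varphi_*(s)>\varphi(s^2)$ for all $s\ge0$. For $n=3,5,7$ one has $\varphi(s^2)=\chi(s)$, and we do not improve Theorem \ref{A} there. We do not claim that $\varphi_*$ is optimal, nor that $\psi_*$ is optimal at intermediate values of $|H|$. We also do not know whether Theorem \ref{T1} holds for the four remaining pairs $(n,q)=(4,2),(5,3),(6,4),(7,5)$.
\end{remark}

We start from the evolution equations and the Codazzi estimate of \cite{LX}. The main new point is the estimate of the terms containing the complex structure. We keep the cancellation between the part of $h$ along $H$ and the evolution of $|H|^2$. We then bound the mixed terms, together with the quartic terms, by a quantity that stays bounded as the codimension and dimension grow (Lemma \ref{mixed}). The idea of continuing a pinching function by a Taylor polynomial is taken from \cite{LX2}. Convergence is obtained by a blow-up argument, in place of a Stampacchia iteration.

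\section{Notations and formulas}

For a tangent vector $X$ and a normal vector $\xi$, set
\[
\Omega X=(JX)^T,\qquad P\xi=(J\xi)^T,\qquad G\xi=(J\xi)^N .
\]
Then $\Omega$ and $G$ are skew, $\Omega^*\Omega+PP^*=I$, $G^*G+P^*P=I$ and $\Omega P=-PG$. Put $\tau=|P|^2\le\min\{n,q\}$.

At a given point choose an orthonormal normal frame $\{e_\alpha\}$ whose first vector $\nu$ satisfies $H=|H|\nu$. The indices $\alpha,\alpha'$ run over the whole frame, and $\beta,\beta'$ over the vectors other than $\nu$. We split the traceless second fundamental form as $\ho=A\nu+B$ with $B=\sum B^\beta e_\beta$, and write
\[
\rho_1=|A|^2,\quad\rho_2=|B|^2,\quad p_\alpha=Pe_\alpha,\quad p=P\nu,\quad\theta_1=|p|^2\le1,\quad\theta_2=\tau-\theta_1 .
\]

\begin{lemma}\label{grad}
The following inequalities hold.
\begin{enumerate}[\upshape(i)]
\item If $q=1$, then $|\nabla h|^2\ge\frac3{n+2}|\nabla H|^2+2(n-1)$.
\item $|\nabla h|^2\ge\frac3{n+8}|\nabla H|^2+2\tau(n-\tau)$.
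\item If $n\ge5$, then $|\nabla h|^2\ge\frac3{n+3}|\nabla H|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are in \cite[Lemma 2.1]{LX} and its proof, which we recall. By the Codazzi equation, $\nabla_kh^\alpha_{ij}$ differs from its total symmetrization by $\pm(p_\alpha^i\Omega_{jk}+p^j_\alpha\Omega_{ik})$. A totally symmetric $3$-tensor $\Sigma$ on $\mathbb R^n$ satisfies \cite[Lemma 2.2]{H1}
\begin{equation}\label{sym}
|\Sigma|^2\ge\tfrac3{n+2}|\tr\Sigma|^2 .
\end{equation}
Hence, for a tensor $E$ with $|E|=|\Omega P|$,
\[
|\nabla h|^2\ge\tfrac3{n+2}|\nabla H+2E|^2+2|E|^2+2\tau(n-\tau).
\]
If $q=1$, then $E=0$ and $\tau=1$, which gives (i). Minimizing over $E$ gives (ii).

If $t_1,\dots,t_n$ are the eigenvalues of $PP^*$, then $n|E|^2=n\sum t_i(1-t_i)\le\tau(n-\tau)$. The minimum over $E$ of $\frac3{n+2}|\nabla H+2E|^2+2(n+1)|E|^2$ is $(\frac{n+2}3+\frac2{n+1})^{-1}|\nabla H|^2$. This proves (iii).
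\end{proof}

For a normal-valued symmetric form $Z$ with component matrices $Z^\alpha$, define
\begin{align*}
R(Z)&=\sum_{\alpha,\alpha'}\bigl(\ip{Z^\alpha}{Z^{\alpha'}}^2+|[Z^\alpha,Z^{\alpha'}]|^2\bigr),&
W(Z)&=\sum_{\alpha,\alpha'}\ip{p_{\alpha'}}{[Z^{\alpha'},Z^\alpha]p_\alpha},\\
K(Z)&=-3|[Z,\Omega]|^2+4\ip{[Z,\Omega]}{GZ},&
S(Z)&=3|PZ|^2+4W(Z)+K(Z).
\end{align*}
The evolution equations in \cite[Lemma 2.2]{LX} (see also \cite{AB,PS}) take the form
\begin{align}
\tfrac12\heat|\ho|^2&=-|\nabla\ho|^2-n|\ho|^2+S(\ho)+R(\ho)+\tfrac1n\rho_1|H|^2,\label{evh}\\
\tfrac12\heat|H|^2&=-|\nabla H|^2+|H|^2(|h|^2-\rho_2+n+3\theta_1).\label{evH}
\end{align}
Here $S(\ho)$ is the quantity $S_1-\frac3nS_2$ of \cite{LX}. We have $R(\ho)=\rho_1^2+X+R(B)$, where
\[
X=2\sum_\beta\bigl(\ip A{B^\beta}^2+|[A,B^\beta]|^2\bigr).
\]
Diagonalizing $A$, and using the inequality of Li and Li \cite{LL} for $R(B)$, one gets
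\begin{equation}\label{quartic}
X\le4\rho_1\rho_2-2\sum_\beta\ip A{B^\beta}^2,\qquad R(B)\le\tfrac32\rho_2^2 .
\end{equation}

Part (i) of the next lemma refines an estimate in \cite[Lemma 3.7]{LX}, and (ii) occurs in the proof of \cite[Lemma 3.4]{LX}.

\begin{lemma}\label{W}
\begin{enumerate}[\upshape(i)]
\item If $Z$ takes values in a subspace on which $P$ has rank at most $r\le n$, then $W(Z)\le\frac r2|PZ|^2$.
\item $W(B)\le\theta_2\rho_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $Y_{ijk}=\ip{PZ(e_i,e_j)}{e_k}$, in a frame such that $Y_{ijk}=0$ for $k>r$. Then
\[
W(Z)=\sum_j\bigl((\tr Y_j)^2-\tr Y_j^2\bigr),\qquad Y_j=(Y_{ijk})_{i,k\le r}.
\]
For $j>r$ the summand is at most $r|Y_j|^2$, and $|Y_j|^2$ occurs twice in $|Y|^2$. So we may assume that all indices are at most $r$.

Now $W=|v|^2-Q$, where $v_j=\sum_iY_{iji}$ and $Q=\sum Y_{ijk}Y_{kji}$. This expression is unchanged when $\delta_{ij}c_k$ is added to $Y$, so we may also assume $\sum_iY_{iik}=0$. Applying \eqref{sym} to the symmetrization of $Y$ gives $|Y|^2+2Q\ge\frac4{r+2}|v|^2$. Pairing $Y$ with $\delta_{ik}v_j+\delta_{jk}v_i-\frac2r\delta_{ij}v_k$ gives $|v|^2\le\frac{(r+2)(r-1)}{2r}|Y|^2$. Therefore
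\[
W\le\tfrac r{r+2}|v|^2+\tfrac12|Y|^2\le\tfrac r2|Y|^2 .
\]

(ii) A skew matrix has operator norm at most $1/\sqrt2$ times its norm, and $|[B^\beta,B^{\beta'}]|\le\sqrt2|B^\beta||B^{\beta'}|$. Thus $W(B)\le(\sum|p_\beta||B^\beta|)^2\le\theta_2\rho_2$.
\end{proof}

Let $w=\max\{W(B)/\rho_2,0\}$, with $w=0$ if $B=0$. Lemma \ref{W} gives
\begin{equation}\label{w}
0\le w\le\min\{\theta_2,\tfrac{q-1}2,\tfrac n2\}.
\end{equation}
We also set
\[
L_1=\sum_\beta\ip{p_\beta}{[B^\beta,A]p},\qquad L_2=\sum_\beta\ip p{p_\beta}\ip A{B^\beta},\qquad L=8L_1+6L_2 .
\]

\begin{lemma}\label{S}
The term $S=S(\ho)$ satisfies
\begin{enumerate}[\upshape(i)]
\item $S\le(2n+3)|\ho|^2$,
\item $S\le3\theta_1|\ho|^2+L+\bigl(4w+\frac{16}3(1-\theta_1)\bigr)\rho_2$,
\item $S\le3\theta_1|\ho|^2+L+\bigl(4w+3\theta_2-3\theta_1+\frac43\bigr)\rho_2+\rho_1\rho_2+\frac43$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square gives $K(\ho)\le\frac43|G\ho|^2$. With Lemma \ref{W}(i), this proves (i).

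Expanding $\ho=A\nu+B$, we find
\begin{equation}\label{expand}
S=3\theta_1\rho_1+3|PB|^2+4W(B)+L+K(\ho).
\end{equation}
Write $GB=-B_1\nu+B_2$ with $B_2\perp\nu$. Then $B_1=\ip B{G\nu}$, so $|B_1|^2\le(1-\theta_1)\rho_2$. Also $\rho_2=|PB|^2+|B_1|^2+|B_2|^2$. Since commutation with $\Omega$ is a skew operator,
\begin{align*}
K(\ho)&=-3|[A,\Omega]|^2-8\ip{[A,\Omega]}{B_1}-3|[B,\Omega]|^2+4\ip{[B,\Omega]}{B_2}\\
&\le\tfrac{16}3|B_1|^2+\tfrac43|B_2|^2 .
\end{align*}
Hence $3|PB|^2+K(\ho)\le(3+\frac73(1-\theta_1))\rho_2$, and (ii) follows from \eqref{expand}.

The two bounds for $K(\ho)$ together give
\[
K(\ho)\le\tfrac43\rho_2+\min\{\tfrac43\rho_1,4\rho_2\}\le\tfrac43\rho_2+\rho_1\rho_2+\tfrac43 .
\]
As $|PB|^2\le\theta_2\rho_2$, we obtain (iii).
\end{proof}

\begin{lemma}\label{mixed}
Let $r=\min\{n,q\}\ge2$ and $\sigma>4$. Then $I_\sigma:=X+L-\sigma\rho_1\rho_2$ satisfies
\begin{enumerate}[\upshape(i)]
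\item $I_\sigma\le\frac{16}{\sigma-4}\theta_1\theta_2$,
\item $I_\sigma\le\bigl(\frac{8(r-2)}{\sigma-2}+\frac{16}{\sigma-4}\bigr)\theta_1+\frac9{\sigma-2}(1-\theta_1)$,
\item $I_\sigma\le\frac{8r}{\sigma-4}(\frac r2-w)+\frac92(1-\theta_1)$, provided $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\rho_1>0$. Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and put
\[
\gamma_{ij}=\frac{(\lambda_i-\lambda_j)^2}{\rho_1}\in[0,2],\qquad \pi^\beta_{ij}=p_\beta^ip^j-p_\beta^jp^i,\qquad\omega_{ij}=\sum_\beta(\pi^\beta_{ij})^2 .
\]
For $i<j$, the entry $b=B^\beta_{ij}$ contributes $8(\lambda_j-\lambda_i)\pi_{ij}^\beta b-2\rho_1(\sigma-2\gamma_{ij})b^2$ to $I_\sigma$. The diagonal of $B^\beta$ contributes at most $6\ip p{p_\beta}b-(\sigma-2)b^2$, where now $b=\ip A{B^\beta}$. Maximizing each of these expressions over $b$, we get
\begin{equation}\label{Imax}
I_\sigma\le\sum_{i<j}f(\gamma_{ij})\omega_{ij}+\frac9{\sigma-2}\sum_\beta\ip p{p_\beta}^2,\qquad f(\gamma)=\frac{8\gamma}{\sigma-2\gamma}.
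\end{equation}
Since $f\le\frac{16}{\sigma-4}$ and $\sum_{i<j}\omega_{ij}=\theta_1\theta_2-\sum\ip p{p_\beta}^2$, part (i) follows.

For (ii), observe that
\[
\sum_\beta\ip p{p_\beta}^2=|P^*p|^2-\theta_1^2\le1-\theta_1,\qquad\omega_{ij}=|P^*(p^je_i-p^ie_j)|^2\le\theta_1 .
\]
Take orthonormal eigenvectors $f_1,\dots,f_r$ of $PP^*$ whose span contains the image of $P$. Their eigenvalues $t_a$ lie in $[0,1]$, so
\[
\sum_{i<j}\omega_{ij}=\theta_1\tau-|P^*p|^2=\sum_{a=1}^rt_a\bigl(\theta_1-\ip p{f_a}^2\bigr)\le(r-1)\theta_1 .
\]
Next we claim that $\sum_{i<j}(\gamma_{ij}-1)_+\le1$; this is a form of a lemma of Lu \cite{Lu}. Over the pairs contained in a set of $k$ indices, the $\gamma_{ij}$ sum to at most $k$. Over two disjoint pairs they sum to at most $2$. So the pairs with $\gamma_{ij}>1$ contain neither a triangle nor two disjoint pairs, and therefore share one index. If there are $k$ of them, their sum is at most $k+1$, which proves the claim. As $f$ is increasing and convex,
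\[
f(\gamma)\le f(1)+(f(2)-f(1))(\gamma-1)_+ .
\]
Thus the first sum in \eqref{Imax} is at most $((r-2)f(1)+f(2))\theta_1$, and (ii) follows.

For (iii), Lemma \ref{W}(i) gives, for every real $a$,
\[
w\rho_2+2aL_1=W(aA\nu+B)\le\tfrac r2(a^2\rho_1+\rho_2).
\]
Hence $L_1^2\le\frac r2(\frac r2-w)\rho_1\rho_2$. By \eqref{quartic},
\[
I_\sigma\le\bigl(8L_1-(\sigma-4)\rho_1\rho_2\bigr)+\Bigl(6L_2-2\sum\ip A{B^\beta}^2\Bigr).
\]
The two brackets are bounded by the two terms in (iii).
\end{proof}

\section{Preservation of curvature pinching}

In each case we shall find $t_0\in[0,T)$ and constants $\eps',C>0$ such that
\begin{equation}\label{uniform}
|h|^2\le\bigl(\tfrac1{n-1}-\eps'\bigr)|H|^2+C\qquad\text{on }M\times[t_0,T).
\end{equation}
We use the maximum principle in the following form. If $U\le0$ initially and $\heat U<0$ at every zero of $U$, then $U<0$ at all later times. Indeed, on a compact time interval the strict inequality persists wherever $|U|$ is small.

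Put $y=\frac{|H|^2}{n(n-1)}$. Given a function $z(y)$, let $U=|\ho|^2-z$ and $d=z-yz'$. Equations \eqref{evh} and \eqref{evH} give $\frac12\heat U\le\mathcal G+\mathcal R$, where
\begin{align*}
\mathcal G&=-|\nabla\ho|^2+\frac{z'+2y\max\{z'',0\}}{n(n-1)}|\nabla H|^2,\\
\mathcal R&=(U+d)|h|^2-n|\ho|^2-(n+3\theta_1)yz'+S(\ho)\\
&\qquad+X+R(B)-2\rho_1\rho_2-\rho_2^2-(n-1-z')y\rho_2 .
\end{align*}

\begin{lemma}\label{master}
Suppose that $U=0$ and $(n-1-z')y\ge(\sigma-2)z-c$ at a point, where $\sigma>4$. Put $\mathcal R_0=d\,(z+(n-1)y+n+3\theta_1)-2nz$. Then
\begin{align*}
\mathcal R&\le\mathcal R_0+\tfrac43+I_{\sigma-1}+\frac{(c+4w+3\theta_2-3\theta_1+\frac43)^2}{4\sigma-10},\\
\mathcal R&\le\mathcal R_0+I_\sigma+\frac{(c+4w+\frac{16}3(1-\theta_1))^2}{4\sigma-10}.
\end{align*}
\end{lemma}

\begin{proof}
Since $z=\rho_1+\rho_2$, the hypothesis and \eqref{quartic} give
\[
\mathcal R\le\mathcal R_0+S(\ho)-3\theta_1z+X-\sigma\rho_1\rho_2+c\rho_2-(\sigma-\tfrac52)\rho_2^2 .
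\]
Insert Lemma \ref{S}(iii) or (ii), and maximize the resulting quadratic in $\rho_2$.
\end{proof}

\subsection{The case of $q=1$}

For a $C^2$ function $f(s)$, put
\[
\mathcal E[f]=\bigl(f-\tfrac s2f'\bigr)(f+n+3)-2nf+2s^2-2(n-1).
\]

\begin{theorem}\label{pres3}
Under the assumptions of Theorem \ref{T3}, there is $\eps>0$ such that $|\ho|^2<(1-\eps)(\varphi_*(|H|)-\frac1n|H|^2)$ for all $t$. In particular, \eqref{uniform} holds.
\end{theorem}

\begin{proof}
Let $f=(1-\eps)\varphi_*+\eps s^2/n$, with $\eps>0$ so small that $|h|^2<f(|H|)$ initially. Lemma \ref{app1} gives $f''\le\frac6{n+2}$, $f'(0)<0$ and
\[
\mathcal E[f]+2(n-1)\le(1-\eps)\bigl(\mathcal E[\varphi_*]+2(n-1)\bigr)\le2(1-\eps)(n-1).
\]
So $\mathcal E[f]<0$.

Suppose that $|h|^2=f(|H|)$ at some point, at a first time. Choose a local unit normal such that the scalar mean curvature $H$ is nonnegative at this point. Extend $f$ to negative $s$ as a polynomial. Since $f'(0)<0$, we have $f(|H|)\le f(H)$ nearby. Thus the $C^2$ function $|h|^2-f(H)$ also attains there its maximum $0$ over nearby points at earlier or equal times.

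For a hypersurface $S(\ho)\le3|\ho|^2$, and so
\[
\tfrac12\heat|h|^2\le-|\nabla h|^2+|h|^2(|h|^2-n+3)+2H^2 .
\]
Also $\heat H=H(|h|^2+n+3)$. By Lemma \ref{grad}(i), at our point
\[
\tfrac12\heat(|h|^2-f(H))\le\mathcal E[f](H)<0,
\]
a contradiction. Finally, $\varphi_*(s)\le\frac{s^2}{n-1}+n-1$, which yields \eqref{uniform}.
\end{proof}

\subsection{The case of $2\le q<n$}

Take $z=(1-\eps)(y+2)$ with $0\le\eps<1$. As $n\ge6$, Lemma \ref{grad}(ii) gives $\mathcal G\le-2\tau(n-\tau)$. Moreover,
\[
\mathcal R_0\le(1-\eps)(4-2n+6\theta_1),\qquad(n-1-z')y\ge(n-2)(z-2).
\]
We apply Lemma \ref{master} with $\sigma=n$ and $c=2n-4$. At a zero of $U$, it gives
\begin{equation}\label{Phi}
-2\tau(n-\tau)+\mathcal R\le\min\{\Phi_1,\Phi_2\}+2n\eps,
\end{equation}
where
\begin{align*}
\Phi_1&=-2\tau(n-\tau)+\tfrac{16}3-2n+6\theta_1+I_{n-1}+\frac{(2n-\frac83+4w+3\theta_2-3\theta_1)^2}{4n-10},\\
\Phi_2&=-2\tau(n-\tau)+4-2n+6\theta_1+I_n+\frac{(2n-4+4w+\frac{16}3(1-\theta_1))^2}{4n-10}.
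\end{align*}

\begin{lemma}\label{key}
For $(n,q)$ as in Theorem \ref{T1}, we have $\min\{\Phi_1,\Phi_2\}\le-\frac13$.
\end{lemma}

\begin{proof}
\emph{Case 1: $(n,q)=(6,2)$.} Here $G^*G$ is scalar, so $\theta_2=\theta_1$. Also $w=0$, because $B$ has only one component. Lemma \ref{mixed}(i) gives
\[
\Phi_1\le24\theta_1^2-18\theta_1-\tfrac49\quad(\theta_1\le\tfrac34),\qquad
\Phi_2\le16\theta_1^2-18\theta_1-\tfrac{16}9\quad(\theta_1\ge\tfrac34).
\]
Both bounds are at most $-\frac49$ in the stated ranges.

\emph{Case 2: $n\ge7$ and $\theta_2\le2$.} We use Lemma \ref{mixed}(i) and \eqref{w}. Substituting $\tau=\theta_1+\theta_2$, we obtain upper bounds that are separately convex in $\theta_1$ and $\theta_2$. It therefore suffices to evaluate them at the corners of $[0,1]\times[0,1]$ and of $[0,1]\times[1,2]$. The identity
\[
\frac{(2n-5+a)^2}{4n-10}=n-\frac52+a+\frac{a^2}{4n-10}
\]
shows that each corner value decreases with $n$. The table lists upper bounds for these values at the smallest relevant $n$.
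\[
\begin{array}{l|cccccc}
(\theta_1,\theta_2)&(0,0)&(1,0)&(0,1)&(1,1)&(0,2)&(1,2)\\\hline
\Phi_1,\ n=7,\ w\le\theta_2&-1.5&-10.8&-1.9&-1.6&&\\
\Phi_2,\ n=8,\ w\le\theta_2&&&-5.3&-14.3&-6.8&-9.8\\
\Phi_2,\ (n,q)=(7,3),\ w\le1&&&-1.2&-7.7&-9.2&-6.4
\end{array}
\]
This settles Case 2. It covers $(7,3)$ completely, since $\theta_2\le q-1$.

\emph{Case 3: $n\ge9$ and $\theta_2\ge2$.} By parity $q\le n-2$. Thus $2\le\tau\le n-2$, so $2\tau(n-\tau)\ge4(n-2)$, and $w\le\frac{n-3}2$. Lemma \ref{mixed}(ii) with $r\le n-2$ bounds $\Phi_2$ by a convex function of $\theta_1$. Its values at $\theta_1=1$ and $\theta_1=0$ are
\[
8-2n+\frac{8(n-4)}{n-2}+\frac{16}{n-4},\qquad\frac{38}3-2n+\frac9{n-2}+\frac{128}{9(2n-5)} .
\]
Both are less than $-1$ for $n\ge9$.

\emph{Case 4: $n=8$ and $\theta_2\ge2$.} Now $w\le\frac52$ and $I_8\le\frac{28}3\theta_1+\frac32(1-\theta_1)$. Convexity in $\theta_1$ gives
\[
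\Phi_2\le-2\tau(8-\tau)+23.5+2\theta_1 .
\]
If $\tau\le5$, then $2\tau(8-\tau)\ge24+2(\tau-2)\ge24+2\theta_1$, and so $\Phi_2\le-\frac12$.

If $\tau>5$, then $q=6$. Put $\eta=1-\theta_1$. Since $G$ is skew, $6-\tau=|G|^2\ge2|G\nu|^2=2\eta$. Hence $\eta\le\frac12$ and $2\tau(8-\tau)\ge24+6(6-\tau)\ge24+12\eta$. Expanding the square in $\Phi_2$, we get
\[
\Phi_2\le-30-6\eta+I_8+\tfrac1{22}(12+4w)^2 .
\]
For $w\le\frac94$ this is at most $-30+\frac{28}3+\frac{441}{22}<-\frac12$. For $\frac94\le w\le\frac52$, Lemma \ref{mixed}(iii) gives
\[
\Phi_2\le-30+12(3-w)+\tfrac1{22}(12+4w)^2 .
\]
The right side is convex in $w$ and is less than $-\frac12$ at both endpoints.
\end{proof}

\begin{theorem}\label{pres1}
Under the assumptions of Theorem \ref{T1}, for each $t_0\in(0,T)$ there is $\eps>0$ such that $|\ho|^2<(1-\eps)(y+2)$ on $M\times[t_0,T)$. In particular, \eqref{uniform} holds.
\end{theorem}

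\begin{proof}
By \eqref{Phi} and Lemma \ref{key}, $\heat U<0$ at every zero of $U$ if $\eps<\frac1{6n}$. Taking $\eps=0$ gives $|\ho|^2<y+2$ for $t>0$. Now start at $t_0$ with a small $\eps>0$.
\end{proof}

\subsection{The case of arbitrary $q\ge2$}

Let $n\ge5$. The hypothesis of Theorem \ref{T2} reads $|\ho|^2\le\min\{z_1,z_2\}$, where
\[
z_1=\frac98\,y\Bigl(\frac{(n-1)y}{(n-1)y+n}\Bigr)^{3/n},\qquad z_2=y+\frac{2y}{y+4}.
\]
Note that $z_1$ is a $C^2$ function of the vector $H$. By Lemma \ref{grad}(iii), we have $\mathcal G\le0$ whenever $z'+2y\max\{z'',0\}\le\frac72$.

\begin{theorem}\label{pres2}
Under the assumptions of Theorem \ref{T2}, either $F_0$ is totally geodesic, or \eqref{uniform} holds and $|H|^2\ge c\,e^{2(n+3)t}$ on $M\times[t_0,T)$ for some $c>0$.
\end{theorem}

\begin{proof}
First take $z=(1-\eps)z_1$ with $0\le\eps<1$. Lemma \ref{app2} gives
\[
\mathcal G\le0,\qquad 2z+yz'\le(n-1)y,\qquad 3z+d\,((n-1)y+n)=0 .
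\]
By Lemma \ref{S}(i) and \eqref{quartic},
\begin{align*}
\tfrac12\heat U&\le(U+d)|h|^2+(n+3)|\ho|^2-nyz'+\rho_2\bigl(2|\ho|^2+yz'-(n-1)y\bigr)\\
&\le(|h|^2+n+3+2\rho_2)U+d\,|\ho|^2 .
\end{align*}
Since $d\le0$, the inequality $U\le0$ is preserved. It then follows that
\[
\heat U\le2(n+3)U+2d|\ho|^2 .
\]

Apply the strong maximum principle with $\eps=0$. One possibility is that $U\equiv0$ on an initial time interval. Then $dz=0$, so $H=0$ and $h=0$, and $F_0$ is totally geodesic. Otherwise $U<0$ for $t>0$. In that case, for fixed $t_0>0$ we have $U\le-c\,e^{2(n+3)t}$ when $t\ge t_0$. As $U\ge-\frac98y$, this is the asserted lower bound for $|H|$.

We turn to $z_2$. We have $z_2>z_1$ for $0<y<12$. Add to $z_2$ a smooth nonnegative function that is positive at $0$ and vanishes for $y\ge1$; this does not change $\min\{z_1,z_2\}$. Take $z=(1-\eps)z_2$, and consider a zero of $U$ at which $|\ho|^2\le(1-\eps)z_1$. There $y\ge12$, so $s=\frac y{y+4}\ge\frac34$. Also $z\le\frac98y$, $z'\le\frac{33}{32}$, $z''<0$ and $d=2(1-\eps)s^2$. Consequently $\mathcal G\le0$, $(n-1-z')y\ge\frac78(n-2)z$, and
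\[
\mathcal R_0\le(1-\eps)\bigl(-6ns(2+s)+2s^2(2s+3\theta_1)\bigr)\le(1-\eps)(-12n+4+6\theta_1).
\]
We use the second bound in Lemma \ref{master}, with $\sigma=\frac{7n+2}8$ and $c=0$. For $n\ge5$, Lemma \ref{mixed}(ii) gives
\[
I_\sigma\le\bigl(\tfrac{64}7+\tfrac{128}{7n-30}\bigr)\theta_1+\tfrac{72}{7(n-2)}(1-\theta_1)\le35\theta_1+4(1-\theta_1).
\]
By \eqref{w} and convexity in $\theta_1$, the last term in that bound is at most
\[
\frac{2(2n+\frac{16}3(1-\theta_1))^2}{7n-18}\le2.4\,n\,\theta_1+5.6\,n\,(1-\theta_1).
\]
Adding these estimates, we get $\mathcal R\le-3+12n\eps$.

With $\eps=0$, the maximum principle gives $|\ho|^2<z_2$ for $t>0$. Now choose $0<\eps<\frac1{4n}$ such that $|\ho|^2<(1-\eps)\min\{z_1,z_2\}$ at time $t_0$. Both bounds persist, and \eqref{uniform} follows.
\end{proof}

\section{An estimate for the traceless second fundamental form}

In this section we assume that $|h|$ is bounded on $M\times[0,T)$. By the standard derivative estimates (see \cite{AB,LXZ}), $T=\infty$ and all derivatives of $h$ are uniformly bounded. In particular, small intrinsic balls have a uniform lower volume bound. Since $\int_0^\infty\!\int_M|H|^2\le\operatorname{vol}(F_0)$, it follows that
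\begin{equation}\label{Hto0}
\max_M|H|\to0\qquad\text{as }t\to\infty .
\end{equation}

\begin{lemma}\label{decay}
If $|h|$ is bounded and the assumptions of Theorem \ref{T1} hold, then $|\ho|^2\le Ce^{-t/6}$. Under the assumptions of Theorem \ref{T3}, $|h|$ cannot be bounded.
\end{lemma}

\begin{proof}
For traceless $Z$, put $\Phi(Z)=-2\tau(n-\tau)-n|Z|^2+S(Z)+R(Z)$. Inequality \eqref{Phi} and Lemma \ref{key} are purely algebraic. With $H=0$ and $\eps=0$, they say that $\Phi(Z)\le-\frac13$ whenever $|Z|^2=2$. The function $\lambda\mapsto\Phi(\sqrt\lambda Z)$ is convex and is nonpositive at $0$. Hence $\Phi(Z)\le-\frac16|Z|^2$ for $|Z|^2\le2$.

By Theorem \ref{pres1} and \eqref{Hto0}, we have $|\ho|^2\le2$ for large $t$. Then \eqref{evh} and Lemma \ref{grad}(ii) give, for large $t$,
\[
\tfrac12\heat|\ho|^2\le\bigl(-\tfrac16+\tfrac1n|H|^2\bigr)|\ho|^2\le-\tfrac1{12}|\ho|^2 .
\]
This proves the first assertion.

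For hypersurfaces, \eqref{evh} and Lemma \ref{grad}(i) give
\[
\tfrac12\heat|\ho|^2\le(|\ho|^2+2)(|\ho|^2-n+1)+\tfrac1n|H|^2|\ho|^2 .
\]
Suppose $|h|$ is bounded. By Theorem \ref{pres3}, \eqref{Hto0} and $\varphi_*(0)\le n-1$, the right side is eventually below a negative constant. This would make $|\ho|^2$ negative.
\end{proof}

\section{Convergence}

We need two known results.

\begin{theorem}[Ni--Wu {\cite[Theorem 3.1]{NW}}]\label{NW}
Let a complete Riemannian manifold of dimension at least $3$ have bounded curvature operator satisfying $\mathrm{Rm}\ge\delta\,\mathrm{scal}\cdot I>0$ for a constant $\delta>0$. Then it is compact.
\end{theorem}

\begin{theorem}[Liu--Xu--Zhao {\cite[Theorem 1.1]{LXZ}}, applied to $\CP^m$]\label{LXZ}
For $n\ge4$ there is $b_0=b_0(n,q)$ such that every closed connected submanifold of $\CP^m$ with $|h|^2<\frac1{n-1}|H|^2-b_0$ contracts to a round point in finite time.
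\end{theorem}

\begin{theorem}\label{blow}
Let $n\ge4$. If \eqref{uniform} holds and $|h|$ is unbounded on $M\times[0,T)$, then $T<\infty$ and $F_t$ converges to a round point.
\end{theorem}

\begin{proof}
Choose $(x_j,t_j)$ with $\lambda_j=|h|(x_j,t_j)=\max_{M\times[0,t_j]}|h|\to\infty$, and rescale parabolically by $\lambda_j$ about these points. By the derivative estimates and the compactness theorem (see \cite{CH}), a subsequence converges smoothly, in the pointed sense, to a complete connected mean curvature flow in $\mathbb R^{n+q}$ on $[-1,0]$. The limit has $|h|\le1$, with equality at the base point at time $0$, and
\[
Q:=\tfrac1{n-1}|H|^2-|h|^2\ge\eps'|H|^2 .
\]
For $n\ge4$, the Euclidean computation in \cite{AB} gives $\heat Q\ge0$ wherever $Q\ge0$. Since $Q>0$ at the base point, the strong maximum principle shows that $Q>0$ on the whole time $0$ slice. In particular $H\ne0$ there.

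Two eigenvalues $\mu_i,\mu_j$ $(i\ne j)$ of a symmetric $n\times n$ matrix satisfy $2\mu_i\mu_j\ge\frac1{n-1}(\sum\mu_k)^2-\sum\mu_k^2$; see \cite{Ch}. Applying this to each $h^\alpha$ in the Gauss equation, we obtain
\[
\mathrm{Rm}\ge\tfrac12Q\,I\ge\tfrac{\eps'}2|H|^2I\ge\tfrac{\eps'}2\,\mathrm{scal}\cdot I>0 .
\]
By Theorem \ref{NW}, the limit is compact. Since $M$ is connected, it follows that $\min_M|H|(\cdot,t_j)\ge c\lambda_j$ for large $j$, with $c>0$ fixed. By \eqref{uniform}, Theorem \ref{LXZ} applies to $F_{t_j}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorems \ref{pres1} and \ref{blow}, we may assume that $|h|$ is bounded. Lemma \ref{decay} and interpolation show that all derivatives of $\ho$ decay exponentially. By Lemma \ref{grad}(ii) and $\tau\le n-2$,
\[
|\nabla\ho|^2\ge\bigl(\tfrac3{n+8}-\tfrac1n\bigr)|\nabla H|^2+4\tau .
\]
So $\tau$, $\nabla H$ and, by interpolation, the higher derivatives of $H$ decay exponentially as well.

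Now \eqref{evH} gives $\partial_t|H|^2\ge2n|H|^2-Ce^{-\delta t}$ at every point, for some $\delta>0$. As $|H|$ is bounded for all time, this forces $|H|^2\le Ce^{-\delta t}$. Therefore $F_t$ converges smoothly to an immersion with $h=0$ and $P=0$. Such an immersion covers a linear subspace $\CP^{n/2}$. Since $\CP^{n/2}$ is simply connected, the covering is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
In Theorem \ref{T2}, we may assume that $F_0$ is not totally geodesic. Then Theorem \ref{pres2} gives \eqref{uniform} and contradicts \eqref{Hto0}, so $|h|$ is unbounded. In Theorem \ref{T3}, the same two facts follow from Theorem \ref{pres3} and Lemma \ref{decay}. Now apply Theorem \ref{blow}.
\end{proof}

\section{Sharpness}

Let $n\ge3$. The complete totally geodesic $n$-dimensional submanifolds of $\CP^m$ are $\RP^n$ and $\CP^{n/2}$; see \cite[3.25]{Be}.

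\begin{proposition}
For $q\ge2$ and small $r>0$, there is an immersion of $S^1\times S^{n-1}$ into $\CP^m$ with
\[
|h|^2=\tfrac1{n-1}|H|^2+2+O(r^2),\qquad|H|=\tfrac{n-1}r+O(r).
\]
Its flow converges neither to a round point nor to a totally geodesic submanifold.
\end{proposition}

\begin{proof}
Write $\mathbb C^{m+1}=\mathbb C^2\oplus\mathbb C^{m-1}$. Since $q\ge2$, the second summand contains a real subspace of dimension $n$. For $u$ in its unit sphere and $\gamma(s)=(\cos s,\sin s)$, put
\[
f(s,u)=(\cos r\,\gamma(s),\ \sin r\,u),\qquad N=(\sin r\,\gamma(s),\,-\cos r\,u).
\]
The second fundamental form of $f$ in $S^{2m+1}$ is $kN$, where $k$ has eigenvalue $-\tan r$ along the circle and $\cot r$ along $S^{n-1}$. The $1$-form $a=\ip{df}{Jf}$ vanishes along the circle and has norm $O(r)$, and $N\perp Jf$. So the Hopf projection of $f$ is an immersion with metric $f^*g-a\otimes a$ and
\[
h(X,Y)=k(X,Y)N-\bigl(a(X)JY+a(Y)JX\bigr)^N .
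\]
In an orthonormal frame with $e_1$ along the circle, and for $i,j\ge2$, this gives
\[
h_{11}=-\tan r\,N,\qquad h_{1j}=O(r),\qquad h_{ij}=\cot r\,\delta_{ij}N+O(r).
\]
With $\mu=\frac1{n-1}\sum_{j\ge2}h_{jj}$, we get
\begin{align*}
|h|^2-\tfrac1{n-1}|H|^2&=-2\ip{h_{11}}\mu+\tfrac{n-2}{n-1}|h_{11}|^2+2\sum_{j\ge2}|h_{1j}|^2+\sum_{i,j\ge2}|h_{ij}-\delta_{ij}\mu|^2\\
&=2+O(r^2).
\end{align*}
The last assertion holds because the fundamental group is infinite.
\end{proof}

The next statement rests on the instability of $\RP^n$, which goes back to Lawson and Simons \cite{LS}.

\begin{proposition}
For $q\ge n$, there are immersions of $\RP^n$ into $\CP^m$ with arbitrarily small $\max|h|$ whose flows converge neither to a round point nor to a totally geodesic submanifold.
\end{proposition}

\begin{proof}
Let $Y\ne0$ be a Killing field of the totally geodesic $\RP^n\subset\CP^m$. The second variation of volume in the direction $JY$ is
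\[
\int\bigl(|\nabla Y|^2-(n+3)|Y|^2\bigr)=-4\int|Y|^2<0 .
\]
So there are arbitrarily small perturbations with volume less than $\operatorname{vol}(\RP^n)$. Volume decreases along the flow, while every totally geodesic immersion of $\RP^n$ has volume at least $\operatorname{vol}(\RP^n)$. A round point is excluded because $\RP^n$ is not a sphere.
\end{proof}

\begin{proposition}
Let $q\ge n+2$, and let $\zeta$ be a $C^1$ function with $\zeta(0)=0$ and $\frac1n<\zeta'(0)<\frac3{n+2}$. Then the condition $|h|^2<\zeta(|H|^2)$ is not preserved by the flow.
\end{proposition}

\begin{proof}
Consider the totally geodesic double cover $S^n\to\RP^n\subset\RP^{n+1}\subset\CP^m$. Let $V_0$ be its unit normal in $\RP^{n+1}$. Let $V_1=J\nabla f$, where $f\ne0$ is a linear function on $S^n$. The first variation of $h$ in a normal direction $V$ is $\nabla^2_{X,Y}V+(\bar R(V,X)Y)^N$. For $V_0$ and $V_1$ it equals, respectively,
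\[
\ip XYV_0\qquad\text{and}\qquad\ip XYV_1+X(f)JY+Y(f)JX .
\]
These tensors are orthogonal, and their traces are $nV_0$ and $(n+2)V_1$. Thus $e^{nt}V_0+\delta e^{(n+2)t}V_1$ solves the linearized flow.

Start the flow from the normal graph of $\eps(V_0+\delta V_1)$. The solution depends smoothly on $\eps$. So, uniformly on bounded time intervals, as $\eps\to0$ we have $h\to0$ and
\[
\frac{|h|^2}{|H|^2}\longrightarrow\frac{n+3(n+2)\delta^2e^{4t}|\nabla f|^2}{n^2+(n+2)^2\delta^2e^{4t}|\nabla f|^2}.
\]
For small $\delta>0$, this limit is everywhere less than $\zeta'(0)$ at $t=0$. At points where $\nabla f\ne0$, it exceeds $\zeta'(0)$ for large $t$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{app1}
For $n\ge9$, the function $\varphi_*$ is well defined and $C^2$, and satisfies
\begin{enumerate}[\upshape(i)]
\item $\varphi_*''\le\frac6{n+2}$, $\ \varphi_*'(0)<0$, and $\varphi_*\le\chi\le\frac{s^2}{n-1}+n-1$,
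\item $\varphi_*(s)>\varphi(s^2)>\frac{s^2}n$,
\item $\varphi_*-\frac s2\varphi_*'>0$ and $\mathcal E[\varphi_*]\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e>0$, let $u_e=8(n-1)(n-3)(s+\sqrt{s^2+e})^{-2}$ and $\chi_e=2+\frac{s^2}{n-1}+u_e$. Then
\[
u_e'=-\frac{2u_e}{\sqrt{s^2+e}},\qquad u_e''=\frac{32(n-1)(n-3)}{e^2}\Bigl(1-\frac{s(2s^2+3e)}{2(s^2+e)^{3/2}}\Bigr),
\]
and $u_e''$ decreases strictly to $0$. We have $\chi=\chi_{e_0}$ with $e_0=8(n-1)$. Since $\chi''(0)=\frac{n+1}{2(n-1)}>\frac6{n+2}>\frac2{n-1}$, the point $s_0$ exists and is unique.

Write the Taylor polynomial as $\Pi=c-2as+\frac3{n+2}s^2$. Then $-2a=u_{e_0}'(s_0)-s_0u''_{e_0}(s_0)<0$. On $[0,s_0]$ we have $\chi''\ge\Pi''$, and so $\Pi\le\chi$. This proves (i), and shows that $c\le n-1$.

Next, $\varphi(s^2)=\chi_{e_1}(s)$ with $e_1=2a_n/b_n$, and $\chi_{e_1}''(0)=\frac6{n+2}$. Hence $e_1>e_0$, so $\chi-\chi_{e_1}$ is positive and decreasing. On $[0,s_0]$ the function $\Pi-\chi_{e_1}$ is convex, with positive value and negative derivative at $s_0$. It is therefore positive. This proves (ii).

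We have $\chi-\frac s2\chi'=2+u_{e_0}-\frac s2u_{e_0}'>0$. Also $\Pi-\frac s2\Pi'=c-as$ is decreasing and is positive at $s_0$. Under the substitution $s=(n-1)\lambda-2/\lambda$ with $\lambda>0$, one finds
\[
\chi=(n-1)\lambda^2+\frac2{\lambda^2}-2,\qquad\frac{\chi'}2(\chi+n+3)=\frac{((n-1)\lambda^4-2)(1+\lambda^2)}{\lambda^3},
\]
from which $\mathcal E[\chi]=0$. Consequently $\mathcal E[\Pi]$ is a cubic with a double zero at $s_0$. Its leading coefficient is $-\frac{3a}{n+2}<0$, and its value at $0$ is $(c+2)(c-n+1)\le0$. Thus $\mathcal E[\Pi]\le0$ for $s\ge0$.
\end{proof}

\begin{lemma}\label{app2}
For $n\ge5$, the function $z_1$ satisfies
\begin{enumerate}[\upshape(i)]
\item $0\le z_1\le\frac98y$, $\ 0\le z_1'\le\frac98$, $\ z_1''\ge0$, and $z_1'+2yz_1''<3$,
\item $z_1-yz_1'=-\dfrac{3z_1}{(n-1)y+n}$.
\end{enumerate}
Moreover, $\psi_*(x)>\psi(x)$ for $n\ge6$ and $x>0$.
\end{lemma}

\begin{proof}
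Put $\mu=\frac3n\le\frac35$, $u=\frac{(n-1)y}{(n-1)y+n}$ and $v=\mu(1-u)$. Then $yu'=u(1-u)$, so
\[
z_1'=\tfrac98u^\mu(1+v),\qquad yz_1''=\tfrac98u^\mu(1+\mu)v(1-u).
\]
The first formula gives (ii). Since $u^\mu\le1-v$, we get $z_1'\le\frac98$ and
\[
z_1'+2yz_1''\le\tfrac98\bigl(1+2(1+\mu)v(1-v)\bigr)<3 .
\]

For the last assertion, write $x=n(n-1)y$ and $\psi(x)=\frac xn+y\,k(y)$. By \cite[Lemma 7.3]{LX}, for $x>0$ we have $0<k\le1$ and
\[
3\bigl(\psi-\tfrac xn\bigr)+(\psi-x\psi')(\psi+n)\le0 .
\]
Hence $yk'/k\ge\frac3{\psi+n}\ge\frac3{n(1+y)}$. Integrating from $y$ to $\infty$, we obtain
\[
k(y)\le\Bigl(\frac y{1+y}\Bigr)^\mu\le\Bigl(\frac n{n-1}\Bigr)^\mu u^\mu\le\sqrt{\tfrac65}\,u^\mu<\tfrac98u^\mu .
\]
So $yk<z_1$. Also $yk\le y<z_2$.
\end{proof}

\end{document}
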